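\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Counting spatial central configurations\\[4pt]
\large A lower bound beyond Morse theory, valid for all masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, for $n$ large and for every choice of positive masses, the Newtonian $n$-body problem has at least $n!\,\exp(n^{1/3-o(1)})$ non-planar central configurations in $\R^3$. No symmetry, nondegeneracy or smallness of the masses is assumed. The configurations consist of a nearly collinear chain surrounded by a ring of single bodies and close pairs.

\medskip\noindent\textbf{Keywords} Central configurations $\cdot$ $N$-body problem $\cdot$ critical point theory $\cdot$ celestial mechanics

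\noindent\textbf{MSC} 70F10, 70F15
\end{abstract}

\section{Introduction}

Let $n$ bodies with positive masses $m_i$ occupy distinct points $q_i\in\R^3$, and write $r_{ij}=|q_i-q_j|$ and $R_{ij}=r_{ij}^{-3}$. They form a \emph{central configuration} when
\[
\sum_{j\ne i}m_jR_{ij}(q_i-q_j)=\lambda(q_i-q_G),\qquad i=1,\dots,n,
\]
for some $\lambda$, where $q_G$ is the center of mass. These are the shapes that can collapse without deformation, and they are the possible limiting shapes at a total collision (Wintner 1941). The basic question is how many there are for given masses. We count configurations of labelled bodies up to similarity, reflections included.

Upper bounds belong to the finiteness problem of Chazy, Wintner and Smale. In the plane, finiteness is known for four bodies (Hampton and Moeckel 2006), and for generic masses with five bodies (Albouy and Kaloshin 2012) and, very recently, with any number of bodies (Liu and Liu 2026). In space it is open in general.

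Lower bounds begin with the $n!/2$ collinear configurations of Moulton (1910). For masses whose central configurations are all nondegenerate, Morse theory gives a number of planar ones of order $n!$ (Smale 1970; Palmore 1973), and its equivariant version gives order $n!\log n$ (McCord 1996). Palmore (1975) announced, without proof, a planar bound of order $n!\,2^n/n$. This is the number found by Xia (1991) for masses $m_1\gg m_2\gg\dots\gg m_n$; see Albouy (2015). It is therefore natural to ask whether there are always many more central configurations than Morse theory predicts.

Less is known about non-planar configurations. The spatial Morse estimates (Pacella 1987; see also Merkel 2008) count the planar solutions as well. Moeckel (1990) proved that a non-planar solution exists for all masses when $n\ge4$, and Asselle and Portaluri (2020) point out that no better general bound is known. Further examples are usually found by prescribing a symmetric shape and solving for the masses, as in the stacked seven-body family of Hampton and Santoprete (2007).

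In this paper the masses are arbitrary. We show (Theorem~\ref{count}) that, when $n$ exceeds an absolute constant, the number of non-planar central configurations is always at least
\[
n!\,\exp\!\big(n^{1/3}e^{-(\log\log n)^5}\big).
\]
This exceeds $n!$ by more than any power of $n$.

The configurations are nearly stacked. Most of the bodies form a chain that almost satisfies Moulton's equations. By rotational symmetry, the equilibria of a light body off such a chain form a circle, and along this circle we place about $n^{1/3}$ of the lighter bodies. Single bodies alone would gain nothing, because the orderings of the ring only make up for those lost from the chain. But two bodies can also sit side by side across the circle. The free choice between single bodies and pairs gives the extra factor.

Placing small masses, or small clusters, at equilibria of a restricted problem is an idea of Xia (1991) and Moeckel (1997). Their perturbation arguments need masses that are sufficiently small once the rest of the system is fixed. Here all masses may be equal, so we use estimates that are uniform in the masses. Section~2 gives a critical point lemma, Section~3 studies the chain, Section~4 constructs the configurations and Section~5 counts them.

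\section{Central Configurations as Critical Points}

Let $f(r)=1/r+r^2/2$ and $F=\sum_{i<j}m_im_jf(r_{ij})$. Then
\begin{equation}\label{grad}
\nabla_{q_i}F=m_i\sum_{j\ne i}m_j(1-R_{ij})(q_i-q_j).
\end{equation}
The critical points of $F$ are thus the central configurations for which $\lambda$ is the total mass. Each similarity class of central configurations contains exactly one of them up to isometry. They do not change when all the masses are multiplied by the same number.

We will minimize $F$ in some variables and maximize it in others, in the following weak sense. The proof is Wa\.zewski's retraction argument.

\begin{lemma}\label{kkt}
Let $C_1,C_2$ be compact convex subsets of Euclidean spaces, and let $F(\alpha,u,v)$ be smooth near $\mathbb T^k\times C_1\times C_2$. There is a point of this set where $\nabla_\alpha F=0$ and
\[
\nabla_uF\cdot(u'-u)\ge0\quad(u'\in C_1),\qquad
\nabla_vF\cdot(v'-v)\le0\quad(v'\in C_2).
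\]
\end{lemma}

\begin{proof}
Extend $F$ smoothly with compact support and put
\[
F_\eta=F+\big(\operatorname{dist}(u,C_1)^2-\operatorname{dist}(v,C_2)^2\big)/(2\eta).
\]
Along the flow of $-\nabla F_\eta$ the variable $u$ stays bounded, and a large sphere $|v|=R$ is crossed transversally outwards. Consider the orbits starting in a disc $\{\alpha_0\}\times\{u_0\}\times\{|v|\le R\}$. If they all reached the sphere, the disc would retract onto its boundary. So one of them is bounded, and it accumulates at a critical point of $F_\eta$. There $\nabla_\alpha F=0$, $\eta\nabla_uF=\pi_1u-u$ and $\eta\nabla_vF=v-\pi_2v$, where $\pi_i$ is the nearest point projection on $C_i$. Any limit of such points as $\eta\to0$ has the stated properties.
\end{proof}

\paragraph{Notation.} The letters $C,c$ denote positive absolute constants. Throughout, $b$ is an integer with $b\ge\log n$ and $b\ge b_0$, where $b_0$ is a large absolute constant. We put
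\[
K=\exp\big((\log b)^{3/2}\big),\qquad \varepsilon=K^{-1/2},
\]
so that $K$ exceeds any fixed power of $b$. We write $X\lesssim Y$, or $X=O^*(Y)$, if $|X|\le b^CY$. We write $X\gtrsim Y$ if $X\ge b^{-C}Y$, and $X\ll Y$ if $X\lesssim Y/K$. No constant depends on the masses.

\section{Balanced Chains}

In this section, masses $m_1,\dots,m_p$ of sum $1$, with $2\le p\le n$, lie at points $x_1<\dots<x_p$ of the $x$-axis. Let $\mu=1-\max_k m_k$. A \emph{cut} is a point $y\in(x_1,x_p)$ different from every $x_k$. For a cut let
\[
P(y)=\sum_{x_j<y<x_k}\frac{m_jm_k}{(x_k-x_j)^2},\qquad
Q(y)=\sum_{x_j<y<x_k}m_jm_k(x_k-x_j).
\]
Moulton's configuration is the one with $P=Q$ at every cut.

\begin{definition}
The chain is \emph{balanced} if $|P/Q-1|\le\varepsilon$ at every cut.
\end{definition}

We first show that good cuts exist for any distribution of mass.

\begin{lemma}\label{cut}
Let at most $N$ points of a line, $N\ge2$, carry total mass $\nu$. Every interval of length $h$ contains a point $y$, at distance at least $h/(8N)$ from all of them, such that
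\[
\sum_{x_j<y<x_k}\frac{m_jm_k}{(x_k-x_j)^2}\le C(\nu/h)^2\log N .
\]
\end{lemma}

\begin{proof}
Let $\nu_y(r)$ be the mass in $[y-r,y+r]$. By the Hardy--Littlewood maximal inequality, $\nu_y(r)\le12\nu r/h$ for all $r$, unless $y$ lies in a set of measure at most $h/2$. The distance condition removes measure at most $h/4$. For any remaining $y$ the sum is at most $2\int_{h/8N}^\infty\nu_y(r)^2r^{-3}\,dr$, and $\nu_y(r)\le\min(12\nu r/h,\nu)$.
\end{proof}

\begin{lemma}\label{length}
If $Q\le2P$ at every cut, then $x_p-x_1<b^2$. If $P\le2Q$ at every cut, then for every $y\in\R$
\begin{equation}\label{spread}
\sum_km_k(x_k-y)^2\ \ge\ \sum_{j<k}m_jm_k(x_k-x_j)^2\ \ge\ \mu/4 .
\end{equation}
\end{lemma}

\begin{proof}
Put the origin at a median of the mass and let $M(a)$ be the mass in $(a,\infty)$. Suppose that $a\ge200$ and $M(a+3)>0$. Choose $y\in[a+1,a+2]$ by Lemma~\ref{cut}, applied with $N=n$ to the bodies in $(a,a+3]$, whose mass is $\nu=M(a)-M(a+3)$. We have $Q(y)\ge aM(y)/2$, while the pairs not contained in $(a,a+3]$ contribute at most $M(y)$ to $P(y)$. Hence
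\[
49M(y)\le\min\big(C\nu^2\log n,\ 16n^2\nu M(y)\big).
\]
It follows that $M(a)\ge\nu\ge n^{-2}$ and that $M(a)\ge(1+c/\sqrt{\log n})M(a+3)$. Thus $M$ vanishes beyond $C(\log n)^{3/2}$. The same holds on the left, which proves the first claim.

For the second, integrate $P\le2Q$ over $y$ to get $\sum m_jm_k/r_{jk}\le2\sum m_jm_kr_{jk}^2$. Since $r^2+2/r\ge3$, this gives $5\sum m_jm_kr_{jk}^2\ge3\sum m_jm_k\ge3\mu/2$. The middle term of (\ref{spread}) is the variance of the $x_k$.
\end{proof}

Now let the chain be balanced, and put the origin at its heaviest body. For $\zeta=(x,\rho)$ in a half-plane bounded by the axis, let $r_k^2=(x-x_k)^2+\rho^2$ and
\[
\Phi=\sum m_kf(r_k),\qquad A=\sum m_k(r_k^{-3}-1),\qquad B=\sum m_kx_k(r_k^{-3}-1).
\]
Then
\begin{equation}\label{AB}
\Phi_\rho=-\rho A,\qquad \Phi_x=B-xA,\qquad \zeta\wedge\nabla\Phi:=x\Phi_\rho-\rho\Phi_x=-\rho B .
\end{equation}
When $\mu$ is small, $\Phi$ is almost invariant under rotations about the origin. For this reason $B$ has to be measured in units of $\mu$.

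\begin{lemma}\label{convex}
In the region $\rho\gtrsim1$, $|\zeta|\lesssim1$ we have $|B|+|\nabla B|\lesssim\mu$. For two points $\zeta,\zeta'$ of this region, with $\Delta=\zeta-\zeta'$,
\begin{equation}\label{inverse}
|\Delta|\lesssim|A(\zeta)-A(\zeta')|+|B(\zeta)-B(\zeta')|/\mu .
\end{equation}
Moreover there are vectors $V,V'$, both of the form $\Delta+O^*(|\Delta|^2)$, with
\begin{equation}\label{monotone}
\nabla\Phi(\zeta)\cdot V-\nabla\Phi(\zeta')\cdot V'\gtrsim\mu|\Delta|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The heaviest body does not contribute to $B$, which gives the first claim. Use the coordinates $u=|\zeta|^2$ and $x$. In them $r_k^2=u-2xx_k+x_k^2$ is affine and $d\Phi=-\frac12A\,du+B\,dx$. Denote by $[\,\cdot\,]$ the difference of the values at $\zeta$ and $\zeta'$. Then
\[
[r_k^{-3}]=-c_k\big([u]-2x_k[x]\big),\qquad 1\lesssim c_k\lesssim1,\quad c_k>0 .
\]
With $\mu_l=\sum m_kc_kx_k^l$ we obtain $[A]=-\mu_0[u]+2\mu_1[x]$ and $[B]=-\mu_1[u]+2\mu_2[x]$. Here $\mu_0\lesssim1$ and $\mu_1,\mu_2\lesssim\mu$, while $\mu_0\mu_2-\mu_1^2\gtrsim\mu$ by (\ref{spread}). Cramer's rule gives (\ref{inverse}). Again by (\ref{spread}),
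\[
-\tfrac12[A][u]+[B][x]=\tfrac12\sum m_kc_k\big([u]-2x_k[x]\big)^2\gtrsim\mu|\Delta|^2 .
\]
This is (\ref{monotone}) for the tangent vectors at $\zeta,\zeta'$ with $du=[u]$ and $dx=[x]$.
\end{proof}

The next lemma will keep the ring away from the chain.

\begin{lemma}\label{axis}
There is an absolute constant $C_0$ such that, with $\rho_0=b^{-C_0}$, no point $(x,\rho_0)$ with $|x|\le4b^2$ satisfies
\[
A\le\varepsilon,\qquad|\Phi_x|\le\varepsilon,\qquad xB\le\varepsilon\mu .
\]
\end{lemma}

\begin{proof}
We choose large constants $C_1,C_2,C_0$, in this order. Suppose there is such a point. Then $\sum m_kr_k^{-3}\le1+\varepsilon$. By H\"older's inequality, any set of bodies of mass $\nu$ has $\sum m_kr_k^{-2}\le2\nu^{1/3}$.

\emph{Case 1: $\mu\le b^{-C_1}$.} The bound on $A$ gives $|\zeta|\ge0.7$, and we may assume $x>0$. The bodies other than the heaviest contribute at most $2\mu^{1/3}+5b^2\mu$ to $|\Phi_x|$. Hence $|x-1|+\rho_0\le b^{-10}$, and $r_k$ differs from $|1-x_k|$ by at most $b^{-10}$. It follows that
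\[
x_k(r_k^{-3}-1)\ge c\min(x_k^2,1)-Cb^{-8}\qquad\text{if }x_k\le3/2 .
\]
If $x_k>3/2$ the left side is at least $-b^2$. If there are such bodies, choose $y\in[5/4,3/2]$ by Lemma~\ref{cut}, applied to all bodies but the heaviest. Let $M$ be the mass to the right of $y$. Then $Q(y)\ge\frac54(1-\mu)M$ and $P(y)\le\frac{16}{25}M+C\mu^2b$, so $M\le C\mu^2b$. With (\ref{spread}) we get
\[
B\ge c\mu b^{-4}-C\mu b^{-8}-C\mu^2b^3\gtrsim\mu,
\]
contrary to $xB\le\varepsilon\mu$.

In the other two cases $\mu>b^{-C_1}$. Put $\kappa=b^{-C_2}$.

\emph{Case 2: the bodies with $x_k\ge x$, or those with $x_k\le x$, have mass at most $\kappa$.} Say the former. Replacing $x-x_k$ by $r_k$ in $\Phi_x=\sum m_k(x-x_k)(1-r_k^{-3})$ changes the sum by at most $Cb^2\kappa^{1/3}$. Adding $A$ gives
\[
\sum m_k(r_k^{-3}-1)(1-r_k)\le Cb^2\kappa^{1/3}.
\]
Since $(r^{-3}-1)(1-r)\ge(1-r)^2/r$, we obtain $\sum m_k(x_k-x+1)^2\le Cb^4\kappa^{1/3}$. This contradicts (\ref{spread}).

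\emph{Case 3: both masses exceed $\kappa$.} Put $h=\sqrt{\rho_0}$, and call a body \emph{far} if $r_k>h$. The bodies with $r_k\le t$ have mass at most $2t^3$. So the far bodies on the two sides of $x$ have masses $M_\pm\ge\kappa/2$, with $M_-+M_+\ge1-2h^3$.

Choose $y$ within $h/2$ of $x$ by Lemma~\ref{cut}, applied to the bodies with $r_k\le2h$. Pairs of these bodies contribute at most $Ch^4b$ to $P(y)$. Pairs with $r_j\le h$ and $r_k>2h$ are at distance at least $r_k/2$ and contribute at most $Ch^3$. A pair of far bodies across the cut has $x_k-x_j=(r_j+r_k)(1+O(h^2))$. Let $\mathbb E$ be the average over such pairs, with weights $m_jm_k$. As the chain is balanced,
\[
\mathbb E(r_j+r_k)\le(1+\eta)\,\mathbb E(r_j+r_k)^{-2}+\eta,\qquad \eta=Ch^2/\kappa^2 .
\]
Write $\|X\|=(\mathbb E X^{-2})^{-1/2}\le\mathbb EX$. Then $\|r_j+r_k\|\le1+2\eta$. By Minkowski's inequality for negative exponents, $a_-=\|r_j\|$ and $a_+=\|r_k\|$ satisfy $a_-+a_+\le1+2\eta$. By the power mean inequality,
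\[
1+\varepsilon\ge M_-a_-^{-3}+M_+a_+^{-3}.
\]
Thus $a_\pm\ge(\kappa/4)^{1/3}$, and so $a_\mp\le1-\kappa$. The right side is then at least $(1-2h^3)(1-\kappa)^{-3}>1+\kappa$, a contradiction.
\end{proof}

\section{Ringed Central Configurations in $\R^3$}

A \emph{unit} is a set of one or two bodies, and its mass is the sum of theirs. We order all possible units by mass, breaking ties once and for all, and the word \emph{heavier} refers to this order. A \emph{record} of a sequence of units is a term heavier than all earlier terms. Put $D=\lceil3\log_2b\rceil$. A sequence of $b$ units is a \emph{good block} if it has at most $D$ records whenever it is read from one of its terms to one of its two ends.

\begin{definition}
An \emph{arrangement} of type $(s,b,w)$ divides the bodies into a linearly ordered \emph{chain} and a \emph{ring}. The ring is a cyclic sequence of disjoint units of mass at most $w$. It consists of $s$ units of mass at least $w/4$, called \emph{separators}, each followed by a good block of $b$ units. We write $\mu$ for the mass of the chain minus its largest mass.
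\end{definition}

\begin{theorem}\label{exist}
Consider an arrangement of type $(s,b,w)$ with $b\ge\max(b_0,\log n)$ and
\begin{equation}\label{hyp}
ws^3\exp\big((\log b)^4\big)\le\mu .
\end{equation}
Then there is a non-planar central configuration in the region $\Omega$ defined below. In it the chain is nearly collinear and has the prescribed order, and the units surround it in the prescribed cyclic order.
\end{theorem}

We normalize the mass of the chain to be $1$. Units are numbered cyclically, and $w_j$ is the mass of unit $j$.

A separator has \emph{depth} $d_j=0$. For a unit $j$ of a block, read the block from each neighbor of $j$ outwards, and let $d_j$ be $1$ plus the number of records heavier than $j$ in these two sequences. Thus $d_j\le2D+1$. We will use the following property.
\begin{quote}
$(*)$ If $i,j$ are in one block, and $i$ is heavier than $j$ and than all units between them, then $d_i<d_j$.
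\end{quote}
Indeed every record counted for $i$ is counted for $j$, and so is $i$ itself. Define
\[
T_d=ws^3K^{2+(6D+6)(d+1)}\quad(d\ge-1),\qquad T=T_{2D+1},
\]
\[
h_j=(w_j/T_{d_j})^{1/3},\qquad r_j^-=w_j^{1/3}/K,\qquad r_j^+=K(w_j/\mu)^{1/3},\qquad\theta=Ksw/\mu .
\]
Since $D^2\log K=O((\log b)^{7/2})$, condition (\ref{hyp}) gives $K^{10}T\le\mu$. Consequently
\[
r_j^+\ll h_j\le1/(sK),\qquad\theta\ll1,\qquad Ksw\le T_{-1}.
\]

We now choose coordinates. The center of mass of the chain $q_1,\dots,q_p$ is the origin, and its links are $g_i=q_{i+1}-q_i=\ell_i(1,\sigma_i)$ with $\sigma_i\in\R^2$. A body $a$ of the ring has cylindrical coordinates $\zeta_a=(x_a,\rho_a)$ and $\varphi_a$ about the $x$-axis. The coordinates $\zeta_j,\varphi_j$ of a unit are the mass-weighted averages of those of its members. A pair $j=\{a,a'\}$ also has the coordinates $\Delta_j=\zeta_a-\zeta_{a'}$ and $\delta_j=\varphi_a-\varphi_{a'}$. Finally, $e_1,e_2,e_3$ are unit vectors of $\R^2$ with sum zero.

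\begin{definition}
$\Omega$ is the set of configurations such that
\begin{align*}
&\ell_i\ge\ell_{\min},\qquad \textstyle\sum\ell_i\le b^2,\qquad\sigma_i\cdot e_\alpha\le\theta\quad(\alpha=1,2,3),\\
&\zeta_j\in W=[-3b^2,3b^2]\times[\rho_0,3b^2],\qquad\varphi_{j+1}-\varphi_j\ge\max(h_j,h_{j+1}),\\
&r_j^-\le|\Delta_j|\le r_j^+,\qquad|\delta_j|\le r_j^+ .
\end{align*}
The angular gaps add up to $2\pi$, and $\ell_{\min}>0$ is small depending on the masses.
\end{definition}

The set $\Omega$ is nonempty and contains no collisions. It is a product as in Lemma~\ref{kkt}. The torus variables are $\varphi_1$ and the directions of the $\Delta_j$. The variables $v$ are the $\sigma_i$ and the $\delta_j$. The variables $u$ are the $\ell_i$, the $\zeta_j$, the angular gaps and the $|\Delta_j|$.

\emph{We fix a point given by Lemma~\ref{kkt}.} The next four lemmas show that it is a critical point of $F$.

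\begin{lemma}\label{L1}
We have $\partial F/\partial\ell_i=0$ for all $i$, and the projection of the chain on the axis is balanced.
\end{lemma}

\begin{proof}
Let $M_-,M_+$ be the masses on the two sides of link $i$. Increasing $\ell_i$ moves these sides with velocities $-M_+(1,\sigma_i)$ and $M_-(1,\sigma_i)$. The ring has mass $\lesssim sw$ and lies at distance $\gtrsim1$ from the chain. Hence, at a cut in this link,
\[
\partial F/\partial\ell_i=(1+O(\theta^2))Q-(1+O(\theta^2))P+O^*(sw)M_-M_+,
\]
where $M_-M_+\le P+Q$. Lemma~\ref{kkt} gives $\partial F/\partial\ell_i\ge-\Lambda$, with equality unless $\ell_i=\ell_{\min}$. Here $\Lambda\ge0$, and $\Lambda=0$ unless $\sum\ell_i=b^2$. In the latter case some $\ell_i\ge1/n$, so $\Lambda\le Cn^2$. For $\ell_{\min}$ small enough, $\ell_i=\ell_{\min}$ would therefore make $P$ too large. Thus $\partial F/\partial\ell_i=-\Lambda$ for all $i$, and $Q\le2P$. By Lemma~\ref{length} we have $\sum\ell_i<b^2$, so $\Lambda=0$.
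\end{proof}

Let $\Phi$ be the potential of the projected chain. For a body $a$ of unit $j$, the vector $\nabla_{q_a}F/m_a$ is the gradient at $q=q_a$ of
\begin{equation}\label{split}
\Phi+\Psi+\sum_{c\notin j}\frac{m_c}{|q-q_c|}+\frac{m_{a'}}{|q-q_{a'}|}.
\end{equation}
The sum is over bodies of the ring, and the last term is present only for a pair. The function $\Psi$ is the same for all $a$. It is the potential of the true chain minus $\Phi$, plus $\frac12\sum m_c|q-q_c|^2$ over the ring. The distances from the chain to the axis are $\lesssim\theta$, and that of its heaviest body is $\lesssim\theta\mu$. So the first two derivatives of $\Psi$ are $\lesssim\theta\mu+sw\lesssim Ksw$ in the region occupied by the ring.

Let $\psi_{ij}\le\pi$ be the angular distance between units $i\neq j$. Then $\psi_{ij}\ge\max(h_i,h_j)$, and their members are at distance $\gtrsim\psi_{ij}$. Let $k_{ij}$ be the number of separators strictly inside the shorter arc between them. For fixed $j$, each value of $k_{ij}$ occurs at most $2b+2$ times, and $\psi_{ij}\ge k_{ij}(w/4T_0)^{1/3}$. Therefore
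\begin{equation}\label{tidal}
\sum_{i:\,k_{ij}\ge1}w_i\psi_{ij}^{-3}\lesssim T_0,\qquad\sum_{i\ne j}w_i\psi_{ij}^{-3}\lesssim T .
\end{equation}
Let $E_a$ be the gradient at $q_a$ of the two middle terms of (\ref{split}). From (\ref{tidal}) and the elementary inequality
\begin{equation}\label{elem}
\big|\,z/|z|^3-z'/|z'|^3\big|\le C|z-z'|/\min(|z|,|z'|)^3
\end{equation}
we get, for any bodies $a,c$ of the ring,
\begin{equation}\label{E}
|E_a|\lesssim T,\qquad|E_a-E_c|\lesssim T|q_a-q_c| .
\end{equation}
(If $a\in j$ and $c\in i\ne j$, the mutual terms are bounded directly by $w_i\psi_{ij}^{-2}\le T\psi_{ij}$.) The cylindrical components of the $E_a$ obey the same bounds.

\begin{lemma}\label{L2}
The constraints on $\delta_j$, $\Delta_j$ and $\zeta_j$ hold strictly, and
\begin{equation}\label{lip}
|\zeta_i-\zeta_j|\ll\psi_{ij}\qquad(i\ne j).
\end{equation}
\end{lemma}

\begin{proof}
Consider a pair $j=\{a,a'\}$. We drop the index from $\delta,\Delta,r^\pm$ and put $\bar m=m_am_{a'}/w_j$. The distance $r$ between the two bodies satisfies $r^2=|\Delta|^2+2\rho_a\rho_{a'}(1-\cos\delta)$, so $r\lesssim r^+$. By (\ref{E}),
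\[
\bar m^{-1}\,\partial F/\partial\delta=-w_j\rho_a\rho_{a'}r^{-3}\sin\delta+O^*(Tr).
\]
If $|\delta|=r^+$, the first term has size $\gtrsim\mu r^+/K^3$ and dominates. Then $\delta\,\partial F/\partial\delta<0$, contrary to Lemma~\ref{kkt}. So the derivative vanishes. This gives $w_j|\delta|r^{-3}\lesssim Tr$, hence $|\delta|\ll r$ and $r\le2|\Delta|$.

Next write $\nabla_{\zeta_j}F=w_jN$ and $\nabla_\Delta F=\bar m\tau\Delta$. By Lemma~\ref{kkt}, $N$ is zero inside $W$ and lies in the inward normal cone on its boundary. Likewise $\tau\ge0$ if $|\Delta|=r^-$, and $\tau\le0$ if $|\Delta|=r^+$. With $\omega=\tau+w_jr^{-3}$ these equations become
\begin{equation}\label{pair}
\nabla\Phi(\zeta_a)+\tilde E_a=N+\frac{m_{a'}}{w_j}\,\omega\Delta,\qquad
\nabla\Phi(\zeta_{a'})+\tilde E_{a'}=N-\frac{m_a}{w_j}\,\omega\Delta .
\end{equation}
Here $\tilde E_a$ is the $(x,\rho)$ part of $E_a$, plus a term $O^*(w_j\delta^2r^{-3})=O^*(Tr)$ that comes from the factor $\rho_a\rho_{a'}$ in $r^2$. The $\tilde E_a$ still satisfy (\ref{E}). For a single body the first equation holds with $\Delta=0$.

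Subtracting the equations (\ref{pair}) gives $\omega\lesssim1$. If $|\Delta|=r^-$ we would have $\omega\ge K^3/8$. So $|\Delta|>r^-$.

Now measure $x$ from the heaviest body of the chain, as in Section~3. Take the wedge products of the equations (\ref{pair}) with $m_a\zeta_a$ and $m_{a'}\zeta_{a'}$, and add. The terms in $\omega$ cancel. Using (\ref{AB}) and Lemma~\ref{convex}, we find for every unit $j$ and $a\in j$ that
\begin{equation}\label{centre}
\begin{split}
\nabla\Phi(\zeta_j)+\tilde E_a&=N+O^*(r_j^+),\\
-\rho_jB(\zeta_j)+\zeta_j\wedge\tilde E_a&=\zeta_j\wedge N+O^*(\mu r_j^+).
\end{split}
\end{equation}
On the three outer sides of $W$ the outward derivative of $\Phi$ is at least $b^2$, so $\zeta_j$ is not on them. On the side $\rho=\rho_0$ we have $N=(0,N_\rho)$ with $N_\rho\ge0$, and $\zeta_j\wedge N=x_jN_\rho$. Then (\ref{centre}) gives the three inequalities excluded by Lemma~\ref{axis}. Hence $\zeta_j$ is interior and $N=0$.

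The equations (\ref{centre}) now determine $A(\zeta_j)$ and $B(\zeta_j)$ up to the stated errors. Comparing two units by means of (\ref{inverse}) and (\ref{E}), we obtain
\[
|\zeta_i-\zeta_j|\lesssim r_i^++r_j^++(T/\mu)\big(|\zeta_i-\zeta_j|+\psi_{ij}\big).
\]
This proves (\ref{lip}).

Finally, substitute (\ref{pair}) with $N=0$ in (\ref{monotone}). We get
\[
\omega|\Delta|^2(1+O^*(r))+O^*(T|\Delta|^2)\gtrsim\mu|\Delta|^2,
\]
so $\omega\gtrsim\mu$. If $|\Delta|=r^+$ we would have $\omega\le\mu/K^3$. So $|\Delta|<r^+$.
\end{proof}

\begin{lemma}\label{L3}
The constraints on the angular gaps hold strictly.
\end{lemma}

\begin{proof}
By Lemma~\ref{kkt},
\begin{equation}\label{mult}
\partial F/\partial\varphi_j=\lambda_{j-1}-\lambda_j,
\end{equation}
where $\lambda_j\ge0$ vanishes unless the gap $(j,j+1)$ has its least allowed value. Let $G_{ji}=-G_{ij}$ be the derivative with respect to $\varphi_j$ of $\sum_{a\in j,\,c\in i}m_am_c/r_{ac}$. By (\ref{lip}) these distances are $\lesssim\psi_{ij}$ as well as $\gtrsim\psi_{ij}$. So $G_{ji}\lesssim w_iw_j\psi_{ij}^{-2}$, and
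\begin{equation}\label{G}
G_{ji}\gtrsim w_iw_j\psi_{ij}^{-2}\quad\text{if $i$ is ahead of $j$ by an angle at most }1 .
\end{equation}

\emph{The separators are far apart.} Let $\Pi_j=\lambda_j+\sum G_{ki}$, where the sum is over the arcs from a unit $k$ forward to a unit $i$ that have length at most $1$ and contain the gap $(j,j+1)$. All the terms are nonnegative. By (\ref{mult}), $\Pi_j-\Pi_{j-1}$ involves only $\Psi$ and the units with $\psi_{ij}>1$. So it is $O^*(w_jKsw)$.

Apply Lemma~\ref{cut}, with $N=s(b+1)$, to the units with angles in $[0,3]$ and to the interval $[1,2]$. It gives a gap of length $\gtrsim1/s$, hence with $\lambda_j=0$, for which $\Pi_j\lesssim s^2w^2$. Therefore $\Pi_j\lesssim Ks^2w^2$ for every gap. By (\ref{G}), consecutive separators are an angle $\gtrsim1/(s\sqrt K)$ apart.

\emph{The neighborhood of a unit.} Fix $j$, and put $d=d_j$ and $H=(w_j/4T_{d-1})^{1/3}$. Call $i\ne j$ \emph{subordinate} if the closed shorter arc from $j$ to $i$ contains no separator other than $j$ and, when $j$ is not a separator, no unit heavier than $j$. There are at most $2b$ subordinate units. They have $w_i\le4w_j$ and, by $(*)$, $d_i>d$, so that $h_i\le h_j$. We claim that the other units $i\ne j$ satisfy
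\begin{equation}\label{outer}
\psi_{ij}\ge H,\qquad\sum w_i\psi_{ij}^{-3}\lesssim T_{d-1}.
\end{equation}
If $j$ is a separator, this follows from the spacing just proved, because $T_{-1}=K^2ws^3$. Otherwise the units with $k_{ij}\ge1$ are covered by (\ref{tidal}) and the inequality preceding it. If $k_{ij}=0$, let $l=i$ when $i$ is a separator, and let $l$ be the heaviest unit of the arc when it is not. Then $d_l<d$, $w_l\ge\max(w_i,w_j/4)$ and $\psi_{ij}\ge h_l$. This proves (\ref{outer}).

\emph{A virial identity.} Suppose the lemma is false. Among the units $j$ that have an adjacent gap equal to $h_j$, take one of least depth. The $2D+2$ radii $K^lh_j$, $0\le l\le2D+1$, are less than $H$. Within each of them, the heaviest unit other than $j$ is a record of one of the two sequences read outwards from $j$. There are at most $2D$ such records. So two consecutive radii $t$ and $Kt$ give the same unit. Let $\nu$ be its mass.

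Choose $t'\in[Kt/2,Kt]$ at distance at least $Kt/(10b)$ from every $\psi_{ij}$. Let $\mathcal C$ consist of $j$ and the units with $\psi_{ij}<t'$. A gap at the boundary of $\mathcal C$ is longer than $2h_j$. Each of its ends $i$ has either $h_i\le2h_j$ or, by $(*)$, $d_i<d$. By the choice of $j$, its multiplier vanishes. Let $\bar\varphi$ be the mass-weighted mean angle of $\mathcal C$. Summing (\ref{mult}) by parts gives
\[
\sum_{i\in\mathcal C}(\varphi_i-\bar\varphi)\,\partial F/\partial\varphi_i\ \ge\ 0 .
\]

By (\ref{G}), each interaction inside $\mathcal C$ makes a negative contribution to this sum, and their total has size $\gtrsim w_j\nu/t$. Write the remaining part of $\partial F/\partial\varphi_i$ as $w_iy_i$. If $i\in\mathcal C$ and $k\notin\mathcal C$, then $\psi_{ki}\ge\psi_{kj}/(10b)$. By (\ref{elem}), (\ref{lip}) and (\ref{outer}),
\[
y_i-y_j\lesssim\big(Ksw+T_{d-1}+w_j(Kt)^{-3}\big)Kt\lesssim w_j(Kt)^{-2}.
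\]
Since $\sum w_i(\varphi_i-\bar\varphi)=0$ and $\sum w_i|\varphi_i-\bar\varphi|\lesssim\nu Kt$, the $y_i$ contribute $O^*(w_j\nu/(Kt))$. So the sum is negative, a contradiction.
\end{proof}

\begin{lemma}\label{L4}
The chosen point is a critical point of $F$.
\end{lemma}

\begin{proof}
The argument is a quantitative form of the maximum principle behind the $45^\circ$ theorem of Moeckel (1990), which goes back to Conley.

By Lemmas~\ref{L2} and~\ref{L3}, the gradient of $F$ vanishes at every body of the ring. By translation invariance $\nabla_{q_k}F=S_{k-1}-S_k$ on the chain, where $S_i=\partial F/\partial g_i$ and $S_0=S_p=0$. Put $n_\alpha=(-\theta,e_\alpha)$, so that $n_\alpha\cdot g_i\le0$. Lemmas~\ref{kkt} and~\ref{L1} give
\[
S_i=\sum_\alpha\beta_{i\alpha}n_\alpha,\qquad\beta_{i\alpha}\ge0,\qquad\beta_{i\alpha}\,n_\alpha\cdot g_i=0 .
\]
Suppose that some $S_i\ne0$, and fix $\alpha$. We claim that the maximum of $n_\alpha\cdot S_i$ over $0\le i\le p$ is attained at a link with $n_\alpha\cdot g_i=0$. If the maximum is positive this is clear, because distinct $n_\alpha$ have negative scalar products. If it is zero, we use rotation invariance, which gives $\sum g_i\wedge S_i=0$. With $e_x=(1,0,0)$ it implies
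\[
\sum_i(n_\alpha\cdot S_i)\,\ell_i=\sum_i(e_x\cdot S_i)(n_\alpha\cdot g_i).
\]
The terms on the left are nonpositive and those on the right are nonnegative, so all vanish. A link with $S_i\ne0$ has $e_x\cdot S_i<0$, and it proves the claim.

At such a link,
\[
n_\alpha\cdot\Big(\frac{\nabla_{q_{i+1}}F}{m_{i+1}}-\frac{\nabla_{q_i}F}{m_i}\Big)
=n_\alpha\cdot\Big(\frac{S_i-S_{i+1}}{m_{i+1}}+\frac{S_i-S_{i-1}}{m_i}\Big)\ge0 .
\]
By (\ref{grad}) the left side equals
\[
\sum_{k\ne i,i+1}m_k(R_{ki}-R_{k,i+1})\,n_\alpha\cdot(q_i-q_k)+O^*(sw\ell_i),
\]
where the sum is over the chain and the error comes from the ring. Every term of the sum is nonpositive, both for $k<i$ and for $k>i+1$. Also $|R_{ki}-R_{k,i+1}|\gtrsim\ell_i$. Hence $\sum m_k|n_\alpha\cdot(q_k-q_i)|\lesssim sw$. Since $\sum m_kq_k=0$, it follows that $\sum m_k|n_\alpha\cdot q_k|\lesssim sw$.

This holds for each $\alpha$, and $n_1+n_2+n_3=-3\theta e_x$. So $\theta\sum m_k|x_k|\lesssim sw$. But (\ref{spread}) gives $\sum m_k|x_k|\gtrsim\mu$, and $\theta\mu=Ksw$. This contradiction shows that all $S_i$ vanish.
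\end{proof}

To finish the proof of Theorem~\ref{exist}, let $L$ be the line through the two ends of the chain. In the region occupied by the ring, the angle about $L$ differs from $\varphi$ by a function of $C^1$ norm $\lesssim\theta$. By (\ref{lip}), the angle about $L$ between members of units $i\ne j$ therefore differs from $\varphi_i-\varphi_j$ by an amount $\ll\psi_{ij}$. So the units have the prescribed cyclic order about $L$. Some two units have $0<\psi_{ij}\le1$, and these do not lie in one plane with $L$. Hence the configuration is not planar. \qed

\section{Counting the Configurations}

\begin{theorem}\label{count}
There is an absolute constant $n_0$ such that, for every $n\ge n_0$ and all positive masses $m_1,\dots,m_n$, there are at least
\[
n!\,\exp\!\big(n^{1/3}e^{-(\log\log n)^5}\big)
\]
similarity classes of non-planar central configurations in $\R^3$.
\end{theorem}

\begin{proof}
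Label the bodies so that $m_1\ge\dots\ge m_n$. Put $k_0=\lceil n/100\rceil$ and $s_0=\lceil n^{1/3}e^{-(\log\log n)^5}\rceil$. The bodies $1,\dots,k_0$ will always be in the chain, so that $\mu\ge nm_{k_0}/200$. The blocks will use only bodies of index greater than $2k_0$. The separators are single bodies, fixed as follows.

Suppose first that some $s_0$ consecutive indices $k,\dots,k+s_0-1$ in $(k_0,2k_0]$ have $m_{k+s_0-1}\ge m_k/2$. Take these bodies, in this order, and put
\[
s=s_0,\qquad b=\lceil(\log n)^2\rceil,\qquad w=2m_k\le400\mu/n .
\]
If there are no such indices, then $m_{2k_0}\le2^{-\sqrt n}m_{k_0}$. Take the body $2k_0$ and put
\[
s=1,\qquad b=\lceil n^{1/3}\rceil,\qquad w=2m_{2k_0}.
\]
In both cases (\ref{hyp}) holds for large $n$. Moreover $sb=o(n)$ and $sb\ge4s_0$.

Fill the $sb$ places of the blocks one after another. At each step there are at least $0.96n$ ways to choose a single body and at least $(0.96n)^2/2$ ways to choose a pair. If $t$ bodies are used in all, the chain has $(n-s-t)!\ge n!/n^{s+t}$ orderings. The total number of choices is therefore at least
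\[
n!\,n^{-s}\big(0.96+0.96^2/2\big)^{sb}\ge n!\,n^{-s}\,1.4^{sb}.
\]

In a random ordering of $l$ units, the $i$th term is a record with probability $1/i$, and these events are independent. So the mean of $2^{\#\text{records}}$ is $l+1$. A randomly permuted block thus fails to be good with probability at most $2b(b+1)2^{-D}<1/2$. Hence a fraction at least $2^{-s}$ of our choices are arrangements. Theorem~\ref{exist} gives a non-planar critical point of $F$ for each of them.

One similarity class comes from at most $2n^2$ arrangements. To see this, specify the first and last bodies of the chain, and hence the line $L$. The chain consists of the bodies within $\rho_0/2$ of $L$, in the order of their projections. This determines $\mu$. Two bodies $a,c$ of the ring form a pair exactly when $r_{ac}\le2K((m_a+m_c)/\mu)^{1/3}$, since bodies of different units are at distance $\gtrsim((m_a+m_c)/T)^{1/3}$. The cyclic order is the one seen about $L$, up to reversal.

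The number of classes is therefore at least
\[
\frac{n!\,1.4^{sb}}{2n^2(2n)^s}\ \ge\ n!\,e^{sb/4}\ \ge\ n!\,e^{s_0}.\qedhere
\]
\end{proof}

\begin{remark}
Dividing by $n!$ shows that any masses admit at least $\exp(n^{1/3-o(1)})$ non-planar central configurations that are pairwise non-similar even as unlabelled sets of points.
\end{remark}

\begin{remark}
The exponent $1/3$ is the limit of this construction. For equal masses a pair has size at least of order $n^{-1/3}$, and there is only one ring. We have not proved a bound $n!\,c^n$ with $c>1$, of the kind announced by Palmore. Nor does the method improve the planar bounds, because in the plane the circle of equilibria is reduced to two points.
\end{remark}

\end{document}
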